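# Central limit theorems for a latent Indian buffet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the linear latent feature model, the dishes of an Indian buffet are vectors of $\mathbb R^d$, and each customer reveals only a noisy sum of the dishes taken. It is shown that the infinitely many dishes can be recovered from these sums in any fixed dimension. They are identifiable, up to a trivial symmetry, if all exponential moments are finite, while no single exponential moment suffices. Each generic dish admits a $\sqrt n$-asymptotically normal estimator, even with unknown infinitely divisible noise or randomly weighted customers. With Gaussian noise, the Indian buffet posterior is consistent at every light-tailed truth. Finally, for almost all parameters of the power-law buffet and a truth drawn from the prior, the posterior of each dish satisfies a Bernstein–von Mises theorem in total variation, with the efficient covariance.

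## 1. Introduction

Let $x_1,x_2,\ldots$ be points of $\mathbb R^d$, each describing the effect of a feature. Write $Z_{n,k}=1$ if object $n$ possesses feature $k$, and $Z_{n,k}=0$ otherwise. Suppose that neither the $x_k$ nor the $Z_{n,k}$ can be seen, and that the only datum on object $n$ is
$$X_n=\sum_kZ_{n,k}x_k+\xi_n,\tag{1}$$
where the $\xi_n$ are i.i.d. errors.

The usual prior for the array $(Z_{n,k})$ is the *Indian buffet process* (IBP) of Griffiths and Ghahramani [9], in whose language objects are customers and features are dishes. Model (1), with Gaussian $x_k$ and $\xi_n$, is its leading application. The version with three parameters $(\alpha,\beta,c)$, due to [3, 21], is called *standard* below. Under it, the $Z_{n,k}$ are conditionally independent with means $p_k$, where the $p_k$ are infinitely many and summable.

Berti, Crimaldi, Pratelli and Rigo [1] attach random weights to the customers. With a view to inference, they prove central limit theorems for the number of distinct dishes and for the mean number of dishes per customer. These statistics, however, cannot be computed from the data (1). A more basic question therefore remains. Can the dishes be learned at all? If so, how fast, and does the IBP posterior report the right uncertainty about them?

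The available answers concern other regimes. The moment methods of [11, 22] recover finitely many linearly independent dishes. The uniqueness theorems of independent component analysis [6] also require finitely many sources. The posterior rates of [5, 14] concern the binary array when the dimension $d$ grows. As far as we know, for fixed $d$ and infinitely many dishes, which is the situation the IBP describes, not even identifiability has been established.

Four results are proved here, for every $d\ge1$.

(i) If $X_1$ has all exponential moments, its law determines the pairs $(x_k,p_k)$, up to switches $(x,p)\mapsto(-x,1-p)$, and it does so continuously. The noise may have any unknown infinitely divisible law. The moment condition is sharp (Theorem 2 and Example 3).

(ii) There is an estimator which is $\sqrt n$-asymptotically normal for every generic dish. It also works for the weighted IBP of [1], for all $\beta\in[0,1)$, and then the convergence is stable (Theorems 5 and 6).

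(iii) With Gaussian noise, the IBP posterior of the dishes is consistent at every truth as in (i). If $\beta=0$ and the $p_k$ decay faster than any power, each generic dish is located at rate $n^{-1/2+o(1)}$ (Theorem 7).

(iv) Let the truth be drawn from the standard IBP, and let $\mathbf v$ collect the locations and log-odds of the $J$ most frequent dishes. The posterior of $\mathbf v$ contracts at rate $n^{-1/2}$. Moreover, for almost all $(\alpha,\beta,c)$,
$$\bigl\|P(\mathbf v\in\cdot\mid X_1,\ldots,X_n)-\mathcal N(\mathbf v_n^*,\Omega/n)\bigr\|\overset P\longrightarrow0,$$
where $\|\cdot\|$ is total variation, $\mathbf v^*_n$ is an efficient estimator and $\Omega$ is the semiparametric information bound (Theorem 8).

Two remarks may help to place these results.

*The parametric rate.* With Gaussian noise, (1) is a normal mixture with infinitely many atoms. For such mixtures, the general rates for the mixing measure are logarithmic; see [17], and [24] for local rates. The present situation is better because the Laplace transform of $X_1$ is a product, with one factor $1-p_k+p_ke^{z\cdot x_k}$ for each dish. The complex zeros of this factor are not moved by the other dishes or by the noise. They provide estimating equations with no bias. Zeros of entire characteristic functions are a classical tool in the arithmetic of distributions [15].

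*The scope of (iv).* This is a statement of Doob's type, since the convergence is under the joint law of parameter and data. Even statements of this type can fail in infinite dimension [7]. We do not prove (iv) at every fixed truth, nor for $\beta=0$, nor for a null set of other parameter values. The last restriction disappears if $(\alpha,\beta,c)$ is given a prior with a density. Unlike the general semiparametric theorems of [2, 4], the proof needs no contraction rate for the infinite-dimensional nuisance parameter.

## 2. Preliminaries

### 2.1. Basic notation

For $z,y\in\mathbb C^d$, we let $z\cdot y=\sum_jz_jy_j$. The Euclidean norm is $|\cdot|$, and $i$ is always the imaginary unit. The letter $C$ denotes a positive constant, which may change from line to line and may depend on the parameters under consideration.

A *dish* is a point $v=(x,\ell)$ of $\mathcal V=(\mathbb R^d\setminus\{0\})\times\mathbb R$. Its *frequency* is $p=e^\ell/(1+e^\ell)$. A *menu* is a finite or countable family $V=(v_k)$ of dishes, possibly repeated, with $\sum_kp_k<\infty$. Define
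$$B_v(z)=1-p+pe^{z\cdot x}=\frac{1+e^{z\cdot x+\ell}}{1+e^\ell},\qquad H_v=\{z\in\mathbb C^d:z\cdot x+\ell=i\pi\}.$$
Since $x$ and $\ell$ are real, the map $v\mapsto H_v$ is injective.

### 2.2. Light-tailed laws

A law $Q$ on $\mathbb R^d$ is *light-tailed* if $\int e^{t|y|}Q(dy)<\infty$ for all $t$. In that case, $F_Q(z)=\int e^{z\cdot y}Q(dy)$ is entire. By Fubini's theorem, a convolution is light-tailed if and only if both its factors are.

Two classical facts are needed. If $Q$ is light-tailed and infinitely divisible, then $F_Q$ has no zeros [18, Theorem 25.17]. Every limit in law of shifted row sums of a null array of independent variables is infinitely divisible [18, Theorem 9.3].

### 2.3. The Indian buffet process

Fix $\alpha>0$, $\beta\in[0,1)$, $c>-\beta$ and a diffuse law $m$ on $\mathbb R^d$. In the *weighted* IBP of [1], customer $n$ has a weight $R_n$, independent of the earlier weights and of the choices of customers $1,\ldots,n$. We assume $r_0\le R_n\le r_1$ for constants $r_1\ge r_0>\beta$.

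Put $T_n=c+\sum_{j\le n}R_j$. Given the past, customer $n+1$ takes each old dish $x_k$ with probability $J_{n,k}$, and a Poisson number, with mean $\Lambda_n$, of new dishes drawn from $m$. All these choices are independent, and
$$J_{n,k}=\frac{\sum_{j\le n}R_jZ_{j,k}-\beta}{T_n},\qquad \Lambda_n=\alpha\frac{\Gamma(c+1)\Gamma(T_n+\beta)}{\Gamma(c+\beta)\Gamma(T_n+1)}.$$
By [1, Lemma 2], $\Lambda_n\le Cn^{\beta-1}$ for $n\ge1$.

The standard IBP is the case $R_n=1$. By [3, 21], it can be generated as follows. Draw the menu as a Poisson process with intensity
$$\nu(dv)=a\,p^{-\beta}(1-p)^{c+\beta}\,d\ell\,m(dx),\qquad a=\frac{\alpha\,\Gamma(1+c)}{\Gamma(1-\beta)\Gamma(c+\beta)},\tag{2}$$
and then draw independent indicators $Z_{n,k}$ with means $p_k$.

### 2.4. Stable convergence

Random elements $Y_n$ of a Polish space converge *stably* to a random law $K$ if $E\{I_A\varphi(Y_n)\}\to E\{I_AK(\varphi)\}$ for all events $A$ and bounded continuous $\varphi$. In that case, $(Y_n,Y)$ converges stably to $K\times\delta_Y$ for every random element $Y$ of a Polish space.

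## 3. The model

Let $V$ be a menu and $\eta$ an infinitely divisible law. Denote by $Q_{V,\eta}$ the law of
$$X=\sum_kZ_kx_k+\xi,$$
where $Z_k$ is an indicator with mean $p_k$, $\xi\sim\eta$, and all these variables are independent. Since
$$\prod_j(1-p_j)\sum_kp_ke^{t|x_k|}\le Ee^{t|X-\xi|}\le\exp\sum_kp_ke^{t|x_k|},$$
this law is light-tailed if and only if $\eta$ is light-tailed and $\sum_kp_ke^{t|x_k|}<\infty$ for all $t>0$. Its transform is then
$$F=F_\eta\prod_kB_{v_k}.\tag{3}$$
We write $F^{(k)}$ for the product (3) without the factor $B_{v_k}$.

Replacing a dish $v$ by $-v$ only translates $X$, because $B_{-v}(z)=e^{-z\cdot x}B_v(z)$. This ambiguity is noted in [20]. Thus the object to be recovered is the point measure
$$\Theta_V=\sum_k(\delta_{v_k}+\delta_{-v_k}).$$
Convergence of such measures means vague convergence on $\mathcal V$.

**Lemma 1.** *Let $V$ be a countable family of dishes and $F=G_0\prod_{k\ge1}G_kB_{v_k}$, where the $G_k$ are entire without zeros and $\sum_k|G_kB_{v_k}-1|$ converges locally uniformly. Then $F$ determines $\Theta_V$.*

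*Proof.* Let $n_F(v)$ be the order of vanishing of $F$ along $H_v$. The function $B_u$ vanishes, to order one, exactly on the hyperplanes $H_{u/s}$ with $s$ an odd integer. On each ball, only finitely many factors of $F$ have zeros. Hence
$$n_F(v)=\sum_{s=1,3,5,\ldots}\Theta_V\{sv\}<\infty.\tag{4}$$
In particular, the sum has finitely many nonzero terms. Möbius inversion gives $\Theta_V\{v\}=\sum_{s=1,3,5,\ldots}\mu(s)n_F(sv)$, where $\mu$ is the Möbius function. ∎

**Theorem 2.** *Let $Q_{V,\eta}$ be light-tailed. If $Q_{V_n,\eta_n}\to Q_{V,\eta}$ weakly, then $\Theta_{V_n}\to\Theta_V$. In particular, $Q_{V',\eta'}=Q_{V,\eta}$ implies $\Theta_{V'}=\Theta_V$.*

No moment condition is imposed on $Q_{V_n,\eta_n}$.

*Proof.* Write $Q_n=Q_{V_n,\eta_n}$ and $Q=Q_{V,\eta}$. After switching finitely many dishes and translating $\eta_n$, all frequencies in $V_n$ are at most $1/2$. It suffices to extract from any subsequence a further one along which the conclusion holds.

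The characteristic function of $Q_n$ has squared modulus at most $\exp\{-\sum_kp_{n,k}(1-\cos t\cdot x_{n,k})\}$. By tightness, it is bounded away from zero on a fixed ball around the origin. Averaging the exponent over that ball yields
$$\sup_n\sum_k\varsigma(v_{n,k})<\infty,\qquad\text{where }\varsigma(v)=p\,(1\wedge|x|^2).$$
Order each $V_n$ by decreasing $\varsigma$, so that $\varsigma(v_{n,k})\le C/k$. Missing dishes count as zero summands.

Note that $Q_n\{|y|\ge|x_{n,k}|/2\}\ge p_{n,k}$. Hence, by tightness, we can pass to a subsequence such that, for each $k$, either $\varsigma(v_{n,k})\to0$ or $v_{n,k}$ converges to a dish $v'_k$. In the first case, the $k$th summand tends to zero in probability. The family $V'$ of limit dishes satisfies $\Theta_{V_n}\to\Theta_{V'}$ and $\sum_k\varsigma(v'_k)<\infty$.

By the three-series theorem, $S'=\sum_k(Z'_k-p'_kI_{\{|x'_k|\le1\}})x'_k$ converges a.s. If $K_n\to\infty$ slowly enough, the sum of the first $K_n$ summands of $Q_n$, suitably translated, converges in law to $S'$. The remaining part is independent of this sum and is tight. Its limit points are infinitely divisible: the dishes beyond $K_n$ form a null array, and $\eta_n$ can be split into arbitrarily small independent parts. Hence $Q$ is the convolution of the law of $S'$ with an infinitely divisible law $\eta'$.

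Every factor of $Q$ is light-tailed. Thus $F_{\eta'}$ has no zeros, and $\sum_{|x'_k|>1}p'_ke^{t|x'_k|}<\infty$ for all $t$. For $|x|\le1$, one has $e^{-pz\cdot x}B_v(z)=1+O(p|x|^2)$ locally uniformly in $z$. Therefore Lemma 1 applies to $F_Q$ with $V'$ as well as with $V$, and $\Theta_{V'}=\Theta_V$. ∎

The moment condition cannot be replaced by $Ee^{T|X|}<\infty$, however large $T$ is.

**Example 3.** Let $N_k\le2^k$ be the number of aperiodic binary necklaces of length $k$. The cyclotomic identity [16] states that $(1-2t)^{-1}=\prod_k(1-t^k)^{-N_k}$ for $|t|<1/2$. Consequently,
$$\prod_{j\ge0}\bigl(1+(2t)^{2^j}\bigr)=\frac1{1-2t}=\prod_{k\ge1}\prod_{j\ge0}\bigl(1+t^{k2^j}\bigr)^{N_k}.$$
Put $t=\rho e^z$ with $0<2\rho<e^{-T}$. Then the geometric law with ratio $2\rho$ is generated by the menu with dishes $2^j(1,\log2\rho)$. It is also generated by the menu with dishes $k2^j(1,\log\rho)$, each repeated $N_k$ times. The two menus have no dish in common, even up to sign, although $Ee^{TX}<\infty$.

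A dish $v_k$ is called *simple* if no other dish of $V$ is an odd integer multiple of it. By (4), this means that $F^{(k)}$ does not vanish identically on $H_{v_k}$. If the locations are drawn from a diffuse law, all dishes are a.s. simple.

## 4. Asymptotic behavior of the estimated dishes

Let $\mu_n$ be the empirical measure of $X_1,\ldots,X_n$ and $F_n=F_{\mu_n}$. For $u=(x,\ell)\in\mathcal V$ and $w$ in the unit ball $\mathbb B$ of $\mathbb R^d$, define
$$z(u,w)=w+\frac{i\pi-\ell-w\cdot x}{|x|^2}\,x\in H_u,\qquad\Phi_n(u)=\int_{\mathbb B}|F_n(z(u,w))|^2dw.$$
The set $z(u,\mathbb B)$ is a ball in a real form of the hyperplane $H_u$. Hence an entire function which vanishes on it vanishes on $H_u$.

The estimator is built in two steps. Fix a sequence of pairs $(V,\eta)$ whose laws are weakly dense in the model. Select the first one whose Prohorov distance from $\mu_n$ is within $1/n$ of the infimum, and call $\widetilde V_n$ its menu. Next, move each atom $(x,\ell)$ of $\Theta_{\widetilde V_n}$ to a nearest critical point of $\Phi_n$, if there is one within distance $1\wedge(|x|/2)$. Denote the resulting point measure by $\widehat\Theta_n$, and its atom nearest to $v_k$ by $\widehat v_{n,k}$.

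Suppose that $Q_{V,\eta}$ is light-tailed and that $v=v_k$ is simple. With $z=z(v,w)$, put
$$D(w)=(1-p_k)F^{(k)}(z)\binom z1,\qquad G=\operatorname{Re}\int_{\mathbb B}\overline{D(w)}D(w)^Tdw.$$
The matrix $G$ is positive definite. Indeed, if $h^TGh=0$ for a real $h=(h_1,h_2)$, simplicity implies $h_1\cdot z+h_2=0$ on $H_v$. The imaginary part gives $h_1\cdot x_k=0$. Varying $w$ then gives $h_1=0$, and so $h_2=0$. We can thus define a real-linear map on entire functions by
$$A_k(\Psi)=-G^{-1}\operatorname{Re}\int_{\mathbb B}\overline{D(w)}\,\Psi(z(v,w))\,dw.$$

**Lemma 4.** *Suppose $F_n\to F$ locally uniformly, with $F$ as in (3). Then $\widehat\Theta_n\to\Theta_V$ and, for each simple dish,*
$$\widehat v_{n,k}-v_k=A_k(F_n)+o\Bigl(\sup_{w\in\mathbb B}|F_n(z(v_k,w))|\Bigr).\tag{5}$$

*Proof.* Since $\mu_n\to Q_{V,\eta}$ weakly, Theorem 2 yields $\Theta_{\widetilde V_n}\to\Theta_V$. Define $\Phi$ as $\Phi_n$, with $F$ in place of $F_n$. Then $\Phi_n\to\Phi$ locally uniformly, together with all derivatives.

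One has $\Phi(u)=0$ if and only if $F$ vanishes on $H_u$. So the zeros of $\Phi$ are isolated, and they include the atoms of $\Theta_V$. Each such atom is therefore a limit of local minimizers of $\Phi_n$. It follows that the second step moves the convergent atoms by $o(1)$. Atoms which leave every compact subset of $\mathcal V$ still do so after the move. This proves the first claim, and shows that $\widehat v_{n,k}$ is eventually a critical point.

Let $v=v_k=(x,\ell)$. On $H_v$, one has $pe^{z\cdot x}=-(1-p)$. Differentiating the identity $z(u,w)\in H_u$ shows that the gradient of $u\mapsto z(u,w)\cdot x$ at $v$ is $-(z,1)$. Hence the gradient of $u\mapsto F(z(u,w))$ at $v$ is $D(w)$, and $\Phi$ has Hessian $2G$ at $v$. Now (5) follows from
$$0=\nabla\Phi_n(v)+(2G+o(1))(\widehat v_{n,k}-v),\qquad\nabla\Phi_n(v)=2\operatorname{Re}\int_{\mathbb B}\bigl(\overline{D(w)}+o(1)\bigr)F_n(z(v,w))\,dw.\quad∎$$

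Let $\Xi_k$ be the covariance matrix of $A_k(z\mapsto e^{z\cdot X})$ when $X\sim Q_{V,\eta}$.

**Theorem 5.** *If the $X_n$ are i.i.d. with light-tailed law $Q_{V,\eta}$, then $\widehat\Theta_n\to\Theta_V$ a.s. Moreover, for each simple dish,*
$$\sqrt n(\widehat v_{n,k}-v_k)\longrightarrow\mathcal N(0,\Xi_k)\quad\text{in distribution}.$$

*Proof.* By the uniform strong law, $F_n\to F$ locally uniformly a.s. Further, $nE|F_n(z)-F(z)|^2\le F(2\operatorname{Re}z)$. By Cauchy's estimates, the supremum in (5) is then $O_P(n^{-1/2})$. Finally, $A_k(F_n)$ is an average of i.i.d. vectors with mean $A_k(F)=0$ and covariance $\Xi_k$. ∎

We turn to the weighted IBP, where the $X_n$ need not be exchangeable. List the dishes in order of appearance. Let $\tau_k$ be the first customer who takes $x_k$, and set $J_{n,k}=0$ for $n<\tau_k$.

**Theorem 6.** *Let the array in (1) be a weighted IBP, independent of the noise, with $E(R_n)\to r$ and $E(R_n^2)\to q$. Suppose that $m$ and $\eta$ are light-tailed. Then, a.s., $J_{n,k}\to p_k\in(0,1)$ for all $k$, these limits define a menu $V$ with $Q_{V,\eta}$ light-tailed, and $\widehat\Theta_n\to\Theta_V$. Moreover,*
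$$\sqrt n(\widehat v_{n,k}-v_k)\longrightarrow\mathcal N\Bigl(0,\ \Xi_k+\frac{2(q-r^2)}{r^2p_k(1-p_k)}\,\mathbf e\mathbf e^T\Bigr)\quad\text{stably},$$
*where $\mathbf e=(0,\ldots,0,1)^T$.*

Thus, given the menu, the weights affect the precision for the frequency of a dish but not for its location. The restriction $\beta<1/2$, needed in [1] for the mean number of dishes, does not appear.

*Proof.* Let $\mathcal F_n$ be generated by the choices, weights and errors up to time $n$. Put $\gamma_j=R_j/T_j\le C/j$.

*Convergence of the frequencies.* Fix $k$ and drop it from the notation. For $j>\tau$, one has $J_j-J_{j-1}=\gamma_j(Z_j-J_{j-1})$. Hence $(J_n)$ is a bounded martingale after time $\tau$, and its limit $p$ satisfies
$$E\{(p-J_n)^2\mid\mathcal F_n\}\le CJ_n(1-J_n)/n\quad\text{on }\{\tau\le n\}.\tag{6}$$
For $n\ge\tau$, both $J_n$ and $1-J_n$ are at least $1/(Cn)$. By the conditional Borel–Cantelli lemma, the dish is taken infinitely often and refused infinitely often. So $nJ_n\to\infty$ and $n(1-J_n)\to\infty$. By (6) and Chebyshev's inequality, $P(p\in\{0,1\}\mid\mathcal F_n)\to0$, and thus $0<p<1$ a.s.

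*Convergence of the transforms.* For fixed $t$ and $N$, the process $\sum_{k:\tau_k>N}J_{n,k}e^{t|x_k|}$ is a nonnegative submartingale with mean at most $C\sum_{j>N}j^{\beta-2}$. By Doob's inequality and monotonicity in $N$, its supremum over $n$ tends to zero a.s. as $N\to\infty$. Hence, a.s.,
$$\sum_kp_ke^{t|x_k|}<\infty\quad\text{and}\quad\sum_k|J_{n,k}-p_k|e^{t|x_k|}\to0.$$
It follows that, locally uniformly,
$$\Psi_n(z):=E(e^{z\cdot X_{n+1}}\mid\mathcal F_n)=F_\eta(z)\,e^{\Lambda_n(F_m(z)-1)}\prod_k\{1+J_{n,k}(e^{z\cdot x_k}-1)\}\longrightarrow F(z).$$
Likewise $\Psi_n^{(k)}\to F^{(k)}$, where $\Psi^{(k)}_n$ omits the $k$th factor. The martingale strong law gives $F_n(z)\to F(z)$ a.s. for each $z$. Since $|F_n(z)|\le F_n(\operatorname{Re}z)$ and $F_n$ is convex on $\mathbb R^d$, the $F_n$ are locally bounded. By Montel's theorem, the convergence is locally uniform, and Lemma 4 applies.

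*The limit law.* Again fix $k$, and define
$$W_n(z)=\frac1{\sqrt n}\sum_{j\le n}\{e^{z\cdot X_j}-\Psi_{j-1}(z)\},\qquad U_n=\frac1{\sqrt n}\sum_{j\le n^2}(j\wedge n)\,\gamma_j(Z_j-J_{j-1})I_{\{\tau<j\}}.$$
Summation by parts and (6) give $n^{-1/2}\sum_{j\le n}(p-J_{j-1})=U_n+o_P(1)$. By (6), one also has $n^{-1/2}\sum_{j\le n}|p-J_{j-1}|=O_P(1)$. On $H_{v_k}$, the identity $\Psi_j=\Psi_j^{(k)}(p-J_j)/p$ holds. Therefore, uniformly on $z(v_k,\mathbb B)$,
$$\sqrt nF_n=W_n+U_nF^{(k)}/p+o_P(1).\tag{7}$$

The conditional fourth moments of $e^{z\cdot X_j}$ are a.s. bounded in $j$, and the summands of $U_n$ are $O(n^{-1/2})$. Moreover, $jE(\gamma_j\mid\mathcal F_{j-1})\to1$ and $j^2E(\gamma_j^2\mid\mathcal F_{j-1})\to q/r^2$ a.s. By the stable martingale central limit theorem [10, Corollary 3.1], the finite-dimensional laws of $(W_n,U_n)$ converge stably to those of a pair $(W,U)$ which, given $V$, is centered Gaussian. Here $W$ has the covariance of $z\mapsto e^{z\cdot X}$ under $Q_{V,\eta}$, and
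$$\operatorname{var}(U)=\frac{2q}{r^2}p(1-p),\qquad\operatorname{cov}(W(z),U)=p(1-p)(e^{z\cdot x_k}-1)F^{(k)}(z).$$
The sequence $(W_n)$ is tight in the space of entire functions. To see this, stop the sum when $\sup_{|z|\le2t}|\Psi_j(z)|$ first exceeds a large constant. The stopped sums have bounded second moments on $\{|z|\le t\}$, and Cauchy's estimates apply.

The definition of $G$ gives $A_k(F^{(k)})=-\mathbf e/(1-p)$. By (5) and (7), the stable limit of $\sqrt n(\widehat v_{n,k}-v_k)$ is thus the conditional law of
$$A_k(W)-\frac{U}{p(1-p)}\,\mathbf e.$$
On $H_{v_k}$, one has $\operatorname{cov}(W(z),U)=-(1-p)F^{(k)}(z)$, so that $\operatorname{cov}(A_k(W),U)=\mathbf e$. The stated covariance follows. ∎

## 5. Asymptotic behavior of the posterior at a fixed menu

From now on, $\eta=\mathcal N(0,\Sigma)$ and $m=\mathcal N(0,I)$. Under the prior $\Pi$, the menu is Poisson with intensity (2), and $\Sigma$ is an independent random positive definite matrix. Any centered nondegenerate Gaussian $m$ reduces to this case by a linear change of coordinates.

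**Theorem 7.** *Let the $X_n$ be i.i.d. with light-tailed law $Q=Q_{V_0,\mathcal N(0,\Sigma_0)}$, where $V_0=(v_k)$ and $\Sigma_0$ is positive definite. Suppose $\Pi(|\Sigma-\Sigma_0|\le\delta)\ge\delta^C$ for small $\delta$. Then the posterior probability of each neighborhood of $\Theta_{V_0}$ tends to one a.s.*

*Suppose also that $\sum_kp_k^\gamma<\infty$ for some $\gamma\in(\beta,1)$. Then, for each simple dish $v$ of $V_0$ and each $0<\kappa<(1-\gamma)/2$,*
$$\Pi(\Theta_V\text{ has an atom within }n^{-\kappa}\text{ of }v\mid X_1,\ldots,X_n)\overset P\longrightarrow1.$$

*Proof.* *Prior mass.* Let $K$ be the number of dishes of $V_0$ with $p_k\ge\delta$. Let $A_\delta$ be the prior event that:

- $|\Sigma-\Sigma_0|\le\delta$;
- exactly $K$ dishes have frequency at least $\delta$, and they can be matched with those of $V_0$ so that $0\le p'_k-p_k\le\delta$ and $|x'_k-x_k|\le\delta$;
- the other dishes satisfy $\sum p'(1+|x'|^2)\le C\delta^{1-\beta}$.

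For large $C$, the last event has probability at least $1/2$ by Markov's inequality. If $\nu_k$ is the $\nu$-measure of the $k$th matching region, independence gives
$$\Pi(A_\delta)\ge\frac{\delta^C}{2\,K!}\,e^{-\nu\{p\ge\delta\}}\prod_k\nu_k>0.$$
On $A_\delta$, the two noiseless sums can be coupled with mean squared difference at most $Ce_\delta$, where
$$e_\delta=\delta^{1-\beta}+\sum_k(p_k\wedge\delta)(1+|x_k|^2)\longrightarrow0.$$
By joint convexity, the Kullback–Leibler divergence between $Q$ and any law arising on $A_\delta$ is at most $Ce_\delta$. Schwartz's theorem [8, Chapter 6] gives a.s. consistency in the weak topology. The first claim then follows from Theorem 2.

Under the additional assumption, $K\le C\delta^{-\gamma}$. Also, $|x_k|\le\log(C/p_k)$ since $Q$ is light-tailed. Hence $e_\delta\le\delta^{1-\gamma-o(1)}$ and $\Pi(A_\delta)\ge\exp(-\delta^{-\gamma-o(1)})$. Take $\delta=1/n$ and any $\gamma'>\gamma$. By the inequalities of Jensen and Markov, the prior mean of the likelihood ratio exceeds $\exp(-n^{\gamma'})$ with probability tending to one.

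*Separation.* Let $\varepsilon=n^{-\kappa'}$ with $\kappa<\kappa'<(1-\gamma)/2$. Choose a closed ball $O\subset\mathcal V$ around $v$ on which $\Phi(u)\ge|u-v|^2/C$. For $u\in O$, let $\mathcal Q_u$ be the convex hull of the laws in the model for which $\Theta_V$ has an atom within $\varepsilon^3$ of $u$. We claim that
$$Q'\in\mathcal Q_u\ \text{ and }\ \int\bigl(\sqrt{dQ}-\sqrt{dQ'}\bigr)^2\le\varepsilon^2\quad\Longrightarrow\quad|u-v|\le C\varepsilon.\tag{8}$$

Let $T$ bound $|z(u',w)|$ for $u'$ near $O$. Put $L=T^{-1}\log(1/\varepsilon)$ and $g_z(y)=e^{z\cdot y}I_{\{|y|\le L\}}$, so that $|g_z|\le1/\varepsilon$ if $|z|\le T$. A law with an atom $u'=(x',\ell')$ in $\Theta_V$ is the law of $Y+Z'x'$, with $Y$ independent of the indicator $Z'$. Let $z'=z(u',w)$. Given $Y$, the mean of $g_{z'}(Y+Z'x')$ is zero, unless exactly one of $Y$ and $Y+x'$ has norm at most $L$. In that case, both have norm larger than $L-C$.

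If $z=z(u,w)$ and $|u'-u|\le\varepsilon^3$, then $|g_z-g_{z'}|\le CL\varepsilon^2\le\varepsilon$ for large $n$. Thus every $Q'\in\mathcal Q_u$ satisfies
$$|Q'(g_z)|\le\varepsilon+\varepsilon^{-1}Q'\{|y|>L-C\}.$$
Under the assumption in (8),
$$Q'\{|y|>L-C\}\le2Q\{|y|>L-C\}+2\varepsilon^2\le C\varepsilon^2,$$
$$|Q(g_z)-Q'(g_z)|\le2\varepsilon\,Q(|g_z|^2)^{1/2}+\varepsilon^2\sup|g_z|\le C\varepsilon.$$
Since also $|F(z)-Q(g_z)|\le C\varepsilon$, one obtains $\Phi(u)\le C\varepsilon^2$. This proves (8).

*Conclusion.* A convex set of densities at Hellinger distance at least $\varepsilon$ from $Q$ can be tested against $Q$ with both error probabilities at most $e^{-n\varepsilon^2/2}$ [8, Appendix D]. By (8), this applies to $\mathcal Q_u$ whenever $u\in O$ and $|u-v|\ge n^{-\kappa}$. The set of these $u$ is covered by $O(\varepsilon^{-3(d+1)})$ balls of radius $\varepsilon^3$ centered in it. Since $n\varepsilon^2=n^{1-2\kappa'}$ and $1-2\kappa'>\gamma$, the tests and the lower bound above show that the posterior probability of an atom in this set tends to zero. By consistency, the posterior probability of an atom in $O$ tends to one. ∎

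## 6. Asymptotic normality of the posterior

### 6.1. The result

List the dishes by decreasing frequency and let $\theta=(\Sigma,v_1,v_2,\ldots)$. In this section, $\theta\sim\Pi$ and, given $\theta$, the $X_n$ are i.i.d. with density $f_\theta$. The joint law is $P$, the conditional expectation given $\theta$ is $E_\theta$, and $\mathcal D_n=\sigma(X_1,\ldots,X_n)$. The law of $\Sigma$ is arbitrary but fixed. The triple $(\alpha,\beta,c)$ may be constant, or random and independent of $\Sigma$. Almost surely, $f_\theta$ is light-tailed and all dishes are simple.

The score for $v_k$ is
$$s_k(X)=E_\theta\Bigl\{\binom{Z_k\Sigma^{-1}\xi}{Z_k-p_k}\Bigm|X\Bigr\}.$$
For each $\theta$, the $s_k$ are bounded in $L^2(f_\theta)$. An *influence function* for $v_j$ is a function $g\in L^2(f_\theta)$, with values in $\mathbb R^{d+1}$, such that
$$E_\theta(g)=0\quad\text{and}\quad E_\theta(gs_k^T)=\delta_{jk}I\quad\text{for all }k.$$
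For $\beta>0$, such functions are constructed in Lemma 10. The one of least norm, say $g_j^*$, has coordinates in the closed span of the scores.

Fix $J\ge1$ and put
$$\mathbf v=(v_1,\ldots,v_J),\qquad g^*=(g_1^*,\ldots,g^*_J),\qquad\Omega_\theta=E_\theta(g^*g^{*T}).$$
Let $\mathcal I_K$ be the covariance matrix of $(s_1,\ldots,s_K)$. Projecting $g^*$ on these scores shows that $\Omega_\theta$ is the increasing limit of the upper left blocks of $\mathcal I_K^{-1}$. Thus $\Omega_\theta$ is positive definite, and it is the information bound for $\mathbf v$.

**Theorem 8.** *(a) If $\theta'$ is drawn from the posterior, independently of $\theta$ given $\mathcal D_n$, then $\mathbf v(\theta')-\mathbf v(\theta)=O_P(n^{-1/2})$.*

*(b) There is a Lebesgue null set $N$ of triples with the following property. If $\beta>0$ and $(\alpha,\beta,c)\notin N$ a.s., there are $\mathcal D_n$-measurable $\mathbf v_n^*$ such that*
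$$\sqrt n(\mathbf v^*_n-\mathbf v)=\frac1{\sqrt n}\sum_{j=1}^ng^*(X_j)+o_P(1)\tag{9}$$
*and*
$$\bigl\|P(\mathbf v\in\cdot\mid\mathcal D_n)-\mathcal N(\mathbf v^*_n,\Omega_\theta/n)\bigr\|\overset P\longrightarrow0.$$

As a consequence, consider an equal-tailed credible interval for a coordinate of a dish. Its frequentist coverage, as a function of $\theta$, converges in $\Pi$-probability to the nominal level. Its length is asymptotically that prescribed by the information bound.

### 6.2. The proof

The main difficulty is (9). We shall approximate $g^*$ by influence functions whose mean stays zero however one changes the noise and all but finitely many dishes. This is a problem of spectral synthesis, akin to those in the theory of mean-periodic functions [19]. It is solved in Lemma 12 for functions which grow somewhat more slowly than $L^2(f_\theta)$ permits. Lemma 11 shows that such functions suffice for almost all parameters.

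In Lemmas 9–12, the triple $(\alpha,\beta,c)$ is constant and $0<\beta<1$. Write
$$S=\sum_kZ_kx_k,\qquad S_K=\sum_{k\le K}Z_kx_k,\qquad\overline S=\sum_kZ_k|x_k|,\qquad\omega(y)=|y|\sqrt{2\log(e+|y|)}.$$
Since $\sqrt{2\log t}\le t$ for $t\ge1$, one has $\omega(y+u)\le\omega(y)+\omega(u)+2|y|+2|u|$. Hence, for $0<\lambda_1<\lambda_2$,
$$\lambda_1\omega(y+u)\le\lambda_2\omega(y)+\lambda_2\omega(u)+C.\tag{10}$$
Let $\mathcal H_\lambda=L^2(e^{-\lambda\omega(y)}dy)$, with norm $\|\cdot\|_\lambda$. For a signed measure $\kappa$, define $g_\kappa(y)=\int g(y+u)\kappa(du)$. By (10) and Minkowski's inequality,
$$\|g_\kappa\|_{\lambda_2}\le C\|g\|_{\lambda_1}\int e^{\lambda_2\omega(u)/2}\,|\kappa|(du).\tag{11}$$

**Lemma 9.** *Let $M(t)=\sum_k\log(1+e^{\ell_k+t|x_k|})$. Almost surely:*

*(a) $\log M(t)\le(\beta^2/2+o(1))t^2$ as $t\to\infty$;*

*(b) $E_\theta e^{\lambda\omega(\overline S)}<\infty$ for all $\lambda<1/\beta$;*

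*(c) for all $K\ge0$ and $\lambda<1/\beta$, the density of $X-S_K$ and each of its derivatives are $O(e^{-\lambda\omega})$;*

*(d) $\mathcal H_\lambda\subset L^2(f_\theta)\subset\mathcal H_{\lambda'}$ continuously, whenever $\lambda<1/\beta<\lambda'$.*

*Proof.* The finitely many dishes with $\ell_k>0$ contribute $O(t)$ to $M(t)$. By (2), the mean contribution of the others is at most
$$C\iint\log(1+e^{\ell+t|x|})e^{-\beta\ell}\,d\ell\,m(dx)=C\int e^{\beta t|x|}m(dx)=e^{(\beta^2/2+o(1))t^2}.$$
Markov's inequality and the Borel–Cantelli lemma prove (a) along the integers, and monotonicity extends it to all $t$.

Next, $P(\overline S>y\mid\theta)\le e^{M(t)-ty}$. For $t=(1-\delta)\sqrt{2\log y}/\beta$, part (a) gives $M(t)=o(y)$. This proves (b). Part (c) follows from (b) and (10), since the density in question is the convolution of a Gaussian density with the law of $S-S_K$.

The first inclusion in (d) follows from (c). For the second, we bound $f_\theta$ from below. Fix $\delta>0$ and a partition of $\mathbb R^d$ into cubes of diameter one. Each cube meeting the ball of radius $\sqrt{2\log n}+1$ has $m$-measure at least $n^{-1-o(1)}$. So the number of its dishes with frequency at least $n^{-(2+\delta)/\beta}$ is Poisson with mean at least $n^{1+\delta-o(1)}$. By the Borel–Cantelli lemma, for all large $n$, each of these cubes contains at least $n$ such dishes.

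Given a large $y$, let $n$ be the least integer with $n\sqrt{2\log n}\ge|y|$. Select $n$ distinct dishes of the above kind, one at a time, taking $x^{(j)}$ in the cube which contains $jy/n-\sum_{h<j}x^{(h)}$. This is possible because, inductively, $|jy/n-\sum_{h\le j}x^{(h)}|\le1$. The probability that a customer takes exactly these dishes is at least $n^{-(2+\delta)n/\beta}\prod_k(1-p_k)$, and their sum is within distance one of $y$. Since $2n\log n\sim\omega(y)$,
$$-\log f_\theta(y)\le(1+\delta/2+o(1))\,\omega(y)/\beta.$$
As $\delta$ is arbitrary and $f_\theta$ is positive and continuous, (d) follows. ∎

Define $\mathcal K_t=\{k:\ell_k+t|x_k|\ge-1\}$. This set has at most $CM(t)$ elements and increases to $\mathbb N$.

**Lemma 10.** *Almost surely, each $v_k$ has an influence function $\chi_k$ such that $E_\theta\chi_k(y+Z_kx_k)=0$ for all $y$. These functions can be chosen so that, for $0<\lambda<1/\beta$,*
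$$\sum_{k\in\mathcal K_t}\|\chi_k\|_\lambda\le\exp\exp\{(2/\lambda^2+o(1))t^2\}.$$

*Proof.* Let $w_0=0$, let $w_1,\ldots,w_d$ be the canonical basis, and put $z_{k,j}=z(v_k,w_j)$. Then
$$|\ell_k|/|x_k|\le|z_{k,j}|\le1+(\pi+|\ell_k|)/|x_k|.$$
Since $\ell_k\to-\infty$, it follows that $|z_{k,j}|\le t'$ for all $k\in\mathcal K_t$, where $t'=(1+o(1))t$.

We first bound $F^{(k)}(z_{k,j})$ from below. Define
$$Y(t)=\sum_{(k,j):\,|z_{k,j}|\le t}\ \sum_{h\ne k}\log^-\bigl|1-e^{\ell_h+\operatorname{Re}z_{k,j}\cdot x_h}\bigr|.$$
One has $\nu(dv)\le Ce^{\beta|\ell|}d\ell\,m(dx)$, and $\int\log^-|1-e^\ell|\,e^{\beta|\ell|}d\ell<\infty$ since $\beta<1$. By the Mecke formula,
$$EY(t)\le C\,\nu\{|\ell|\le t|x|\}\int e^{\beta t|x|}m(dx)\le e^{(\beta^2+o(1))t^2}.$$
As in Lemma 9, $Y(t)$ is a.s. finite and obeys a bound of the same form. For $|z_{k,j}|\le t$, formula (3) yields
$$(1-p_k)|F^{(k)}(z_{k,j})|\ge e^{-Ct^2-Y(t)}\prod_h(1-p_h)>0.$$

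We can therefore put
$$\phi_{k,j}(y)=-\frac{e^{z_{k,j}\cdot y}}{(1-p_k)F^{(k)}(z_{k,j})}.$$
Since $E_\theta(e^{z\cdot X}s_h)$ is the gradient of (3) in $v_h$, one obtains $E_\theta(\phi_{k,j}s_h)=\delta_{kh}(z_{k,j},1)$. Let $\chi_k$ have the $d+1$ coordinates
$$\operatorname{Re}(\phi_{k,j}-\phi_{k,0})+\frac{x_k\cdot w_j}\pi\operatorname{Im}\phi_{k,0}\quad(1\le j\le d),\qquad\operatorname{Re}\phi_{k,0}+\frac{\ell_k}\pi\operatorname{Im}\phi_{k,0}.$$
The formula for $z(v_k,w_j)$ gives $E_\theta(\chi_ks_h^T)=\delta_{kh}I$. Further, $E_\theta\chi_k(y+Z_kx_k)=0$ because $B_{v_k}(z_{k,j})=0$.

For $k\in\mathcal K_t$, one has $|x_k|\le M(t+1)+1$ and $|\ell_k|\le C+t|x_k|$. Collecting these bounds,
$$\sum_{k\in\mathcal K_t}|\chi_k(y)|\le\exp\bigl\{e^{(\beta^2+o(1))t^2}+t'|y|\bigr\}.$$
Finally, $2t'|y|-\lambda\omega(y)\le-|y|$ as soon as $\log|y|\ge(2t'+1)^2/(2\lambda^2)$. So the $\mathcal H_\lambda$-norm of $e^{t'|y|}$ is at most $\exp\exp\{(2/\lambda^2+o(1))t^2\}$. Since $\beta^2<2/\lambda^2$, the lemma follows. ∎

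Call $g$ *tame* if $g\in\mathcal H_\lambda$ for some $\lambda<1/\beta$. The next proof uses the continuity of a monotone function off a countable set, in the spirit of Struwe's monotonicity trick.

**Lemma 11.** *There is a Lebesgue null set $N$ such that, if $(\alpha,\beta,c)\notin N$, then a.s. each $g_j^*$ is a limit in $L^2(f_\theta)$ of tame influence functions for $v_j$.*

*Proof.* Use the smooth coordinates $(a,b,\beta)$, where $b=c+\beta$, and fix $a$ and $b$. The intensity (2) is then continuous and increasing in $\beta$. Hence the menus $V_\beta$ can be realized on one probability space so that they increase with $\beta$. Use the same $\Sigma$ for all of them. For $v\in V_\beta$, let $e_\beta(v)$ be the least squared norm of an influence function for $v$.

Let $\beta<\beta'$. An observation from $V_{\beta'}$ can be written $X+X'$, where $X$ is an observation from $V_\beta$ and $X'$ is the sum of the additional dishes. Let $g'$ be the influence function of least norm for $v$ under $V_{\beta'}$. With the menus fixed, put $g(y)=Eg'(y+X')$. Then $g(X)$ is the conditional mean of $g'(X+X')$ given $\xi$ and the indicators of $V_\beta$. By the formula for the scores, $g$ is an influence function for $v$ under $V_\beta$. By Jensen's inequality,
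$$e_\beta(v)\le E_\theta|g|^2\le e_{\beta'}(v).$$
By Pythagoras' theorem, the squared distance of $g$ from the influence function of least norm is at most $e_{\beta'}(v)-e_\beta(v)$.

If $\beta'<2\beta$, then $g$ is tame. Indeed, take $1/\beta'<\lambda_1<\lambda_2<1/\beta$. Lemma 9, applied to $V_{\beta'}$, gives $g'\in\mathcal H_{\lambda_1}$ and $Ee^{\lambda_2\omega(X')/2}<\infty$. By (11), $g\in\mathcal H_{\lambda_2}$.

It remains to show that $e_{\beta+1/n}(v)\to e_\beta(v)$. For rational $\beta_0$ and $k\ge1$, let $v_{\beta_0,k}$ be the $k$th dish of $V_{\beta_0}$. The function
$$\beta\mapsto E\arctan e_\beta(v_{\beta_0,k}),\qquad\beta\in[\beta_0,1),$$
is nondecreasing. It is jointly measurable in $(a,b,\beta)$, since $e_\beta$ is a limit of traces of blocks of inverse information matrices. Let $N$ be the set of triples at which one of these countably many functions fails to be right-continuous in $\beta$. For fixed $(a,b)$, the section of $N$ is countable, so $N$ is null. Outside $N$, monotone convergence gives $e_{\beta+1/n}(v_{\beta_0,k})\to e_\beta(v_{\beta_0,k})$ a.s. Since a.s. every dish of $V_\beta$ belongs to some $V_{\beta_0}$ with rational $\beta_0<\beta$, the proof is complete. ∎

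Call $g$ *balanced* if, for some $K$,
$$E_\theta\,g(y+S_K)=0\quad\text{for almost all }y.\tag{12}$$
If (12) holds for one $K$, it holds for all larger ones.

**Lemma 12.** *Almost surely, every tame influence function for $v_j$ is a limit in $L^2(f_\theta)$ of tame balanced influence functions for $v_j$.*

*Proof.* Let $g\in\mathcal H_{\lambda_1}$ be the given function, and choose $\lambda_1<\lambda_2<\lambda_3<\lambda_4<1/\beta$.

*The full sum annihilates $g$.* Let $\overline g(y)=E_\theta g(y+\xi)$. This function is continuous and, by (11) and the Cauchy–Schwarz inequality, it is $O(e^{\lambda_2\omega/2})$. For $k\ne j$, one has $E_\theta\{g(X)Z_k\}=0$, that is,
$$E_\theta\,\overline g(S-Z_kx_k+x_k)=0.$$
The $x_k$ are a.s. dense in $\mathbb R^d$, and $Z_k=0$ for large $k$. Let $k\to\infty$ with $x_k\to y$. By Lemma 9(b) and dominated convergence, $E_\theta\overline g(S+y)=0$ for every $y$. Gaussian convolution is injective on $\mathcal H_{\lambda_2}$, by uniqueness of Laplace transforms. Hence
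$$E_\theta\,g(y+S)=0\quad\text{for almost all }y.\tag{13}$$

*Removing the rare dishes.* Let $t\to\infty$ and $L=\exp(2t^2/\lambda_3^2)$. By Lemma 9(a), $M(t)=o(L)$. Let $\mu$ be the law of $\sum_{k\notin\mathcal K_t}Z_kx_k$. We work in the convolution algebra of signed measures with norm $[\kappa]_t=\int e^{t|u|}|\kappa|(du)$.

For $k\notin\mathcal K_t$, the law of $Z_kx_k$ has the inverse
$$(1+e^{\ell_k})\sum_{h\ge0}(-e^{\ell_k})^h\delta_{hx_k}.$$
Both this law and its inverse are within distance $Ce^{\ell_k+t|x_k|}$ of $\delta_0$. These distances have sum at most $CM(t)$. Hence $\mu$ has an inverse $\zeta$, and both $[\mu]_t$ and $[\zeta]_t$ are at most $e^{o(L)}$.

Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ is the restriction to $\{|u|\le L\}$, and put $\kappa=\mu*\zeta'$. We claim that
$$\int e^{\lambda_2\omega/2}\,d|\kappa-\delta_0|\le e^{-2L+o(L)}.\tag{14}$$
On $\{|u|\le3L\}$, one has $\lambda_2\omega(u)/2\le(t-2)|u|$ for large $t$, because $\lambda_2<\lambda_3$. Since $\kappa-\delta_0=-\mu*\zeta''$, this region contributes at most
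$$[\mu]_{t-2}\,[\zeta'']_{t-2}\le e^{-2L}[\mu]_t[\zeta]_t.$$
On $\{|u|>3L\}$, use $\kappa=\mu*\zeta'$ instead. If $u=u_1+u_2$ with $|u_2|\le L$, then $|u_1|>2L$ and $|u|\le3|u_1|/2$. So $\omega(u)\le(8/5)\omega(u_1)$ for large $t$, and this region contributes at most
$$[\zeta]_t\,e^{-\lambda_2\omega(2L)/5}\,E_\theta e^{\lambda_2\omega(\overline S)}.$$
Since $\omega(2L)/L\to\infty$, claim (14) follows. By (11), $\|g_\kappa-g\|_{\lambda_2}\le e^{-L}$ for large $t$. By (13),
$$E_\theta\,g_\kappa\Bigl(y+\sum_{k\in\mathcal K_t}Z_kx_k\Bigr)=\int E_\theta\,g(y+u+S)\,\zeta'(du)=0\quad\text{for almost all }y.\tag{15}$$

*Restoring the score equations.* Take $t$ so large that $j\in\mathcal K_t$, and define
$$g^{(t)}=g_\kappa-\sum_{k\in\mathcal K_t}E_\theta\{(g_\kappa-g)s_k^T\}\,\chi_k.$$
Then $E_\theta(g^{(t)}s_k^T)=\delta_{jk}I$ for $k\in\mathcal K_t$. By Lemma 10, $g^{(t)}$ also satisfies (15), so it is balanced. Thus $g^{(t)}(X)$ has mean zero given $\xi$ and $(Z_k:k\notin\mathcal K_t)$. It is therefore centered and orthogonal to the remaining scores, and so it is an influence function for $v_j$. Finally, since $\lambda_4>\lambda_3$, Lemma 10 yields
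$$\|g^{(t)}-g\|_{\lambda_4}\le Ce^{-L}\Bigl(1+\sum_{k\in\mathcal K_t}\|\chi_k\|_{\lambda_4}\Bigr)\le e^{-L+o(L)}\longrightarrow0.\quad∎$$

The remaining steps adapt Doob's consistency argument, the one-step method with sample splitting [23, Chapter 25], and Le Cam's device of shifting the prior [13].

*Proof of Theorem 8.*

*The data determine $\theta$.* Almost surely, no nonempty finite subfamily of the $x_k$ has sum zero. Suppose that two light-tailed parameters with this property give the same law. By Theorem 2, their menus differ by switching a set of dishes, which is finite because the frequencies are summable. By (3), the noise covariances agree and the locations of the switched dishes have sum zero. So no dish is switched.

By the Lusin–Souslin theorem [12, Theorem 15.1], $\theta$ is a.s. a measurable function of $f_\theta$, and hence of $(X_n)$. Let $\varphi$ be any measurable map into a separable metric space, and let $\theta'$ be a posterior draw. Martingale convergence gives
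$$\varphi(\theta')\overset P\longrightarrow\varphi(\theta).\tag{16}$$

*Part (a).* By Theorem 5, $\widehat\Theta_n$ has an atom within $O_P(n^{-1/2})$ of $v_k(\theta)$. The same holds for $v_k(\theta')$, since $\theta'$ and $\theta$ have the same joint law with $X_1,\ldots,X_n$. Moreover, $\widehat\Theta_n\to\Theta_V$ and $\Theta_V\{v_k\}=1$. By (16), the two atoms coincide with probability tending to one.

*The efficient estimator.* Let $N$ be as in Lemma 11 and fix $\delta\in(0,1/2)$. By Lemmas 11 and 12, for almost every $\theta$ there are a rational $\lambda<1/\beta$, an integer $K\ge J$, and a vector $g_\theta\in\mathcal H_\lambda$ of influence functions for $v_1,\ldots,v_J$, such that (12) holds and $E_\theta|g_\theta-g^*|^2\le\delta$. Note that $\beta$ is a.s. a function of $\theta$, since $-\log p_k\sim(\log k)/\beta$. By the Jankov–von Neumann theorem [12, Theorem 18.1], the triple $(\lambda,K,g_\theta)$ can be chosen measurably off a null set.

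Let $n_1=\lfloor\delta n\rfloor$. Draw $\theta'$ from the posterior given $\mathcal D_{n_1}$, using an independent randomization, and define
$$\mathbf v_n^\delta=\mathbf v(\theta')+\frac1{n-n_1}\sum_{n_1<j\le n}g_{\theta'}(X_j).$$
By (16), $\theta'$ and $\theta$ have the same $\lambda$ and $K$ with probability tending to one, and $\|g_{\theta'}-g_\theta\|_\lambda\to0$ in probability.

Let $f'$ be the density obtained from $\theta$ by replacing its first $K$ dishes with those of $\theta'$. Condition (12) for $\theta'$ gives the exact identity
$$\int g_{\theta'}f'\,dy=0.$$
The density $f'$ is a finite mixture of translates of the density of $X-S_K$. By Lemma 9(c), it is a differentiable function of the first $K$ dishes, with values in $L^2(e^{\lambda\omega}dy)$. Hence, by part (a),
$$\begin{aligned}\int g_{\theta'}f_\theta\,dy&=-\int g_{\theta'}(f'-f_\theta)\,dy\\&=-\sum_{k\le K}E_\theta(g_\theta s_k^T)\{v_k(\theta')-v_k(\theta)\}+o_P(n^{-1/2})\\&=\mathbf v(\theta)-\mathbf v(\theta')+o_P(n^{-1/2}).\end{aligned}$$
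Given $(\theta,\theta')$, the $X_j$ with $j>n_1$ are i.i.d. with density $f_\theta$. Lemma 9(d) and Chebyshev's inequality now yield
$$\sqrt n(\mathbf v^\delta_n-\mathbf v)=\frac{\sqrt n}{n-n_1}\sum_{n_1<j\le n}g_\theta(X_j)+o_P(1).$$
Given $\theta$, the mean squared distance between this normalized sum and the one in (9) is at most $C\delta(1+E_\theta|g^*|^2)$, with $C$ absolute. Letting $\delta=\delta_n\to0$ slowly enough proves (9) for a randomized estimator. By Fubini's theorem, the randomization can be fixed, for each $n$, without increasing the mean of $1\wedge|\text{remainder}|$. This defines $\mathbf v_n^*$.

*Shifting the prior.* Fix $K\ge J$ and $h\in\mathbb R^{K(d+1)}$. Let $\theta+h/\sqrt n$ denote the result of shifting the first $K$ dishes, without relabeling. Given the other coordinates, these dishes have a Lebesgue density under $\Pi$. By continuity of translations in $L^1$, the shifted prior converges to $\Pi$ in total variation. Consequently, uniformly over measurable $\varphi$ with $|\varphi|\le1$,
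$$E\varphi(X_1,\ldots,X_n,\theta-h/\sqrt n)=E\{\varphi(X_1,\ldots,X_n,\theta)\rho_n(h)\}+o(1),\tag{17}$$
where $\rho_n(h)=\prod_{j\le n}f_{\theta+h/\sqrt n}(X_j)/f_\theta(X_j)$.

The density is positive and smooth in the first $K$ dishes. The scores have locally bounded fourth moments, so that the information matrix is continuous. Hence local asymptotic normality holds [23, Lemma 7.6 and Theorem 7.2]:
$$\log\rho_n(h)=h\cdot\Delta_n-\tfrac12h^T\mathcal I_Kh+o_P(1),\qquad\Delta_n=\frac1{\sqrt n}\sum_{j\le n}(s_1,\ldots,s_K)(X_j).$$
The $\rho_n(h)$ are uniformly integrable, because they and their limit in law are positive with mean one.

*Weak convergence of the posterior.* Taking $\varphi$ independent of $\theta$ in (17) gives $E\{\rho_n(h)\mid\mathcal D_n\}\to1$ in $L^1$. Let $\pi_n$ be the conditional law of $\Delta_n$ given $\mathcal D_n$. The sequence $(\pi_n,\mathcal I_K)$ is tight; let $(\pi,\mathcal I)$ be a limit in law along a subsequence. Since the data determine $\theta$, the matrix $\mathcal I_K$ is a limit in probability of $\mathcal D_n$-measurable matrices. Truncating $\rho_n(h)$ and using uniform integrability, one obtains
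$$\int\exp\bigl(h\cdot y-\tfrac12h^T\mathcal Ih\bigr)\pi(dy)=1\quad\text{a.s. for each }h.$$
Thus $\pi=\mathcal N(0,\mathcal I)$. It follows that $\pi_n\to\mathcal N(0,\mathcal I_K)$ weakly, in probability.

The projection of $g^*$ on the span of $s_1,\ldots,s_K$ converges to $g^*$ as $K\to\infty$. Its coefficients are functions of $\theta$, and so they too are limits of $\mathcal D_n$-measurable variables. In view of (9), the conditional law $\pi_n^*$ of $\sqrt n(\mathbf v-\mathbf v_n^*)$ given $\mathcal D_n$ converges weakly, in probability, to $\mathcal N(0,\Omega_\theta)$.

*Total variation.* Apply (17) with $K=J$. It gives
$$\limsup_nE\|\pi^*_n-\pi_n^**\delta_{-h}\|\le E\bigl|e^{h\cdot\Delta-h^T\mathcal I_Jh/2}-1\bigr|,$$
where $\Delta\sim\mathcal N(0,\mathcal I_J)$ given $\theta$. The right side tends to zero with $h$. Integrating in $h$,
$$\lim_{\varepsilon\to0}\limsup_nE\|\pi^*_n-\pi^*_n*\mathcal N(0,\varepsilon I)\|=0.$$
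For fixed $\varepsilon$, weak convergence and Scheffé's lemma imply
$$\|\pi_n^**\mathcal N(0,\varepsilon I)-\mathcal N(0,\Omega_\theta+\varepsilon I)\|\overset P\longrightarrow0.$$
Since $\Omega_\theta$ is positive definite, letting $\varepsilon\to0$ gives $\|\pi_n^*-\mathcal N(0,\Omega_\theta)\|\to0$ in probability. This is part (b). ∎
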